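\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{Positive Dehn twists and an exotic symplectomorphism of a Fano 3-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be the blow-up of $\P^3$ along a canonical curve of genus $4$. Using quantum Massey products on a mapping torus, Rubin-Blaier showed that a certain product of Dehn twists in $Y$ is smoothly trivial and has infinite symplectic order. We give a short proof that computes no Gromov--Witten invariant and no higher product. The main step is a formal consequence of Seidel's exact triangle: a positive word in Dehn twists must move any odd-dimensional Lagrangian sphere that has nonzero intersection number both with the spheres of the word and with a sphere disjoint from them. The proof also gives the explicit value $N=28$ for the exponent in the theorem.
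\end{abstract}

\maketitle

\section{Introduction}

Consider a closed, simply connected symplectic manifold $(M,\omega)$. Symplectic isotopies of $M$ are then Hamiltonian, and we put
\[
\KK(M,\omega)=\ker\bigl(\pi_0\Symp(M,\omega)\to\pi_0\Diff^+(M)\bigr).
\]
The nontrivial elements of this group are called \textbf{exotic}. In dimension four, squares of Dehn twists provide many examples \cite{Se0,Ton}. In dimension six, a twist in a sphere with nonzero rational homology class already has infinite order on homology, so one looks instead at products of twists.

Let $C\subset\P^3$ be a smooth intersection of a quadric and a cubic. Give the Fano 3-fold $Y=Bl_C\P^3$ a K\"ahler form $\omega_Y$ in the class $c_1(Y)$. We reprove the main theorem of Rubin-Blaier \cite{RB}, in the following form.

\begin{theorem}\label{thm:main}
There are Lagrangian spheres $V_1',\dots,V_5'$ and $V_1'',\dots,V_5''$ in $Y$ such that, for $N=28$, the class of
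\[
\kappa=(\tau_{V_1'}\circ\cdots\circ\tau_{V_5'})^{6N}\circ(\tau_{V_1''}\circ\cdots\circ\tau_{V_5''})^{6N}
\]
lies in $\KK(Y,\omega_Y)$ and has infinite order. Moreover, there is a Lagrangian sphere $L\subset Y$ such that no two of the spheres $\kappa^k(L)$, $k\in\Z$, are Hamiltonian isotopic.
\end{theorem}

The ten spheres are the ones used in \cite{RB}, namely the vanishing cycles of a degeneration of $Y$ with two $A_5$-points. The proof there constructs an $A_\infty$-structure on the pearl complex of the mapping torus, determines the relevant quantum products, and evaluates a matrix Massey product. Smooth triviality, for an unspecified $N$, is deduced from rational homotopy theory. We use none of these steps, and we say nothing about the quantum Johnson homomorphism itself.

\subsection{Organization of the paper}
In \S\ref{sec:outline} we state four propositions and deduce the theorem from them. Section~\ref{sec:background} lists the standard results that we quote. The propositions are proved in Sections \ref{sec:families}, \ref{sec:smooth} and \ref{sec:positive}.

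\subsection{Outline of the main argument}\label{sec:outline}
Lagrangian spheres are always taken with a parametrization. We write $\Mod(C)$ for the mapping class group of the surface $C$, and $T_c$ for the right-handed twist along a simple closed curve $c$.

\subsubsection{The ingredients}
The first proposition lets us transfer relations from $C$ to $Y$.

\begin{proposition}\label{prop:rho}
There is a homomorphism $\rho:\Mod(C)\to\pi_0\Symp(Y,\omega_Y)$ with the following properties.
\begin{enumerate}
\item Take a holomorphic family of smooth $(2,3)$-curves in $\P^3$, and a loop in its base starting at $C$. If the curves have monodromy $f$, their blow-ups have symplectic monodromy $\rho(f)$.
\item There is a $\rho$-equivariant isomorphism $H_1(C;\Q)\cong H_3(Y;\Q)$.
\end{enumerate}
Up to a diffeomorphism of $C$ and a symplectomorphism of $Y$, the homomorphism $\rho$ does not depend on the choice of the curve $C$.
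\end{proposition}

\begin{definition}
A \textbf{matched pair} $(c,V)$ consists of a nonseparating simple closed curve $c\subset C$ and a Lagrangian sphere $V\subset Y$ with $\rho(T_c)=[\tau_V]$.
\end{definition}

\begin{proposition}\label{prop:A5}
There are matched pairs $(c_i',V_i')$ and $(c_i'',V_i'')$, $1\le i\le5$, and a curve $\gamma$ that cuts $C$ into two pieces of genus $2$, such that $V_i'\cap V_j''=\emptyset$ for all $i,j$, and
\[
(T_{c_1'}\cdots T_{c_5'})^6=T_\gamma=(T_{c_1''}\cdots T_{c_5''})^6 .
\]
\end{proposition}

\begin{proposition}\label{prop:smooth}
If $\gamma$ cuts $C$ into two pieces of genus $2$, then $\rho(T_\gamma)^{56}\in\KK(Y,\omega_Y)$.
\end{proposition}

The last proposition is the only one that involves Floer theory.

\begin{proposition}\label{prop:positive}
Let $M^{2n}$ be closed, simply connected and monotone, with $n\ge3$ odd. Let $V_1,\dots,V_m,W,L$ be Lagrangian spheres such that, for all $i$,
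\[
W\cap V_i=\emptyset,\qquad [L]\cdot[V_i]\ne0,\qquad [L]\cdot[W]\neq0 .
\]
If $\phi$ is a nonempty product of positive powers of the twists $\tau_{V_i}$, then $\phi(L)$ is not Hamiltonian isotopic to $L$.
\end{proposition}

\subsubsection{Proof of Theorem \ref{thm:main}}
Take the spheres of Proposition~\ref{prop:A5}. Applying $\rho$ to the relation there, we find
\begin{equation}\label{eq:kappa}
[\kappa]=\rho(T_\gamma)^{2N}=[\tau_{V_1'}\circ\cdots\circ\tau_{V_5'}]^{12N}.
\end{equation}
Since $2N=56$, Proposition~\ref{prop:smooth} gives $[\kappa]\in\KK(Y,\omega_Y)$.

The ten classes $[c_i'],[c_i'']$ are nonzero, so some primitive class in $H_1(C;\Z)$ pairs nontrivially with all of them. Represent it by a nonseparating simple closed curve $\ell$, and choose $f\in\Mod(C)$ with $f(c_1')=\ell$ \cite[\S\S1.3, 6.2]{FM}. Let $L$ be the image of $V_1'$ under a representative of $\rho(f)$. By conjugation, $(\ell,L)$ is a matched pair.

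Let $(c,V)$ be one of the ten pairs. If $[L]\cdot[V]$ were zero, the Picard--Lefschetz formula would show that $\tau_L$ and $\tau_V$ commute on $H_3(Y;\Q)$. By Proposition~\ref{prop:rho}(2), $T_\ell$ and $T_c$ would then commute on $H_1(C;\Q)$. This is false, because $[\ell]\cdot[c]\ne0$. Hence $[L]\cdot[V]\neq0$.

We may therefore apply Proposition~\ref{prop:positive} with $V_i=V_i'$ and $W=V_1''$. By \eqref{eq:kappa}, each $\kappa^k$ with $k>0$ is Hamiltonian isotopic to a positive word in the $\tau_{V_i'}$ alone. So $\kappa^k(L)$ is not Hamiltonian isotopic to $L$ for any $k>0$. Both remaining assertions follow. \qed

\subsection{Connection with earlier work}
The 3-fold, its degeneration and the link with a separating twist all come from \cite{RB}.

Proposition~\ref{prop:positive} has close relatives for Liouville manifolds. Barth, Geiges and Zehmisch \cite{BGZ} proved that a positive word of twists is never trivial there. Torricelli \cite{Tor} proved that such a word moves a conical Lagrangian disc meeting one of its spheres transversely in a point. In a closed manifold an extra hypothesis is needed, since Lefschetz pencils give positive relations; ours is the existence of $W$. The idea of comparing a sphere with two mutually disjoint neighbours appears in Seidel's construction of knotted Lagrangian spheres \cite{Se1}, which uses $\Z$-gradings that $Y$ does not have. The morphism from an object to its twist is that of \cite{ST,Se2}, and Keating \cite{Ke} used the exact triangle to rule out relations between two twists.

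Monodromy actions of surface mapping class groups on Fano varieties, similar to $\rho$, were studied by Smith \cite{Sm}; see also \cite{DS}. The reduction to exotic $7$-spheres in Section~\ref{sec:smooth} is a standard argument of differential topology.

\section{Background on Floer theory and singularities}\label{sec:background}

Everything in this section is known.

\subsection{Monotone Floer theory}
Let $M$ be as in Proposition~\ref{prop:positive}, and let $\Lambda$ be the Novikov field over $\Z/2$. Every Lagrangian sphere $K\subset M$ is monotone and orientable. Let $d(K)\in\Z/2$ count the Maslov index $2$ discs through a generic point of $K$. This number is invariant under symplectomorphisms.

\begin{itemize}
\item[(F1)] The Floer group $CF(K_0,K_1)$ is $\Z/2$-graded, with Euler characteristic $\pm[K_0]\cdot[K_1]$. Its differential $\partial$ is odd. If $d(K_0)=d(K_1)$ then $\partial^2=0$, and otherwise $\partial^2$ is a nonzero scalar \cite{Oh1}.

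\item[(F2)] $HF(K,K)$ is a unital $\Z/2$-graded algebra. As a $\Z/2$-graded vector space, it is a subquotient of $H^*(K;\Lambda)$ \cite{Oh2}.

\item[(F3)] The spheres with a given value of $d$ are objects of an ungraded triangulated category $\DD$, the derived Fukaya category. The morphism spaces between them are the groups $HF$, and Hamiltonian isotopic spheres are isomorphic \cite{BC1}.

\item[(F4)] For two such spheres $V$ and $K$, there is an exact triangle in $\DD$
\[
HF(V,K)\otimes V\longrightarrow K\longrightarrow\tau_V(K)\longrightarrow HF(V,K)\otimes V .
\]
\end{itemize}

The triangle is Seidel's \cite{Se2,Se3}. For monotone manifolds it is proved in \cite[\S4.5]{BC2}, and by another method in \cite{MW}. (The conventions of \cite{BC1,BC2} are homological, so our $\DD$ is the opposite of their category.) We need no description of the maps in the triangle.

If $d(K_0)\ne d(K_1)$, then $\partial$ is an odd isomorphism and the Euler characteristic vanishes. So (F1) gives
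\begin{equation}\label{eq:nonzero}
[K_0]\cdot[K_1]\neq0\quad\Longrightarrow\quad d(K_0)=d(K_1)\ \text{ and }\ HF(K_0,K_1)\ne0 .
\end{equation}

\subsection{Monodromy}
Let $t$ be a proper holomorphic map from a K\"ahler manifold to a disc, with finitely many critical points.

\begin{itemize}
\item[(S1)] Suppose all critical points lie over $0$. Then the smooth monodromy is the product of the local monodromies, each supported in its own Milnor fiber. After a Morsification, each local monodromy is the product of the twists in a distinguished basis of vanishing cycles, suitably ordered \cite[Part I]{AGV}.

\item[(S2)] Suppose a critical point is weighted homogeneous, with integer weights and degree $e$. Then the $e$-th power of its local monodromy is the \textbf{boundary twist} \cite[Lemma 4.16]{Se1}. This map is supported in a collar $S\times[0,1]$ of the boundary $S$ of the Milnor fiber. There it has the form $(p,r)\mapsto(\lambda_r(p),r)$, where $\lambda_r$ runs once through the weighted circle action.

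\item[(S3)] Suppose the critical points are nondegenerate, with distinct values. Then the vanishing cycle of a vanishing path, defined by symplectic parallel transport, is a Lagrangian sphere. The symplectic monodromy of the corresponding loop is the twist in that sphere \cite[\S16]{Se3}.
\end{itemize}

We will apply (S2) to two curve singularities: $x^2+y^6$, with weights $(3,1)$ and $e=6$, and $x^2+y^5$, with weights $(5,2)$ and $e=10$. Their Milnor fibers have genus $2$, with two boundary circles and one boundary circle respectively. Each circle is a free orbit, and the boundary twist is the product of the right-handed twists along these circles. This is the chain relation \cite[\S4.4]{FM}.

\section{Families of curves and 3-folds}\label{sec:families}

\subsection{Proof of Proposition \ref{prop:rho}}
On a Fano manifold, the K\"ahler forms in the class $c_1$ form a convex set. By Moser's argument, a biholomorphism of Fano manifolds therefore determines a symplectomorphism up to symplectic isotopy. So does a homotopy class of paths in the base of a smooth family of Fano manifolds. These classes are compatible with composition and with isomorphisms of families.

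Let $\TT$ be the Teichm\"uller space of $C$, with base point $o$. It is a contractible complex manifold of dimension $9$, and $\Mod(C)$ acts holomorphically on $\TT$ and on its universal curve \cite[Chapter XV]{ACG}. The hyperelliptic locus is a closed analytic subset of dimension $7$. It has real codimension $4$, so its complement $\TT^\circ$ is connected and simply connected.

The smooth $(2,3)$-curves are exactly the canonical models of the non-hyperelliptic curves of genus $4$. For $s\in\TT^\circ$, let $Y_s$ be the blow-up of $\P(H^0(K_{C_s})^\vee)$ along $C_s$. These 3-folds form a smooth $\Mod(C)$-equivariant family over $\TT^\circ$, with $Y_o=Y$. Since $\TT^\circ$ is simply connected, transport along paths gives canonical classes of symplectomorphisms $P_{s,s'}:Y_s\to Y_{s'}$. They are transitive and commute with the group action. It follows that
\[
\rho(f):\ Y_o\xrightarrow{\ f\ }Y_{f\cdot o}\xrightarrow{\ P_{f\cdot o,o}\ }Y_o
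\]
defines a homomorphism. The maps $P_{o,s}$ identify it with the homomorphism for any other base point.

Given a loop as in (1), transporting a marking along it produces a path in $\TT^\circ$ from $f\cdot o$ to $o$. The family of curves is pulled back along this path. The curves are canonically embedded, so the family of blow-ups is pulled back too. This proves (1).

For (2), send a $1$-cycle in $C_s$ to its preimage in the exceptional divisor. By the formula for the homology of a blow-up, this is an isomorphism $H_1(C_s;\Q)\to H_3(Y_s;\Q)$. It commutes with transport and with the group action. \qed

\subsection{Pencils on a quadric}\label{sec:pencils}
Fix a smooth quadric $Q=\{q=0\}\cong\P^1\times\P^1$. Let $F$ be a form of bidegree $(3,3)$ that defines a reduced curve. Let $G$ be another, defining a smooth curve that avoids the singular points of the first. For a small disc $\Delta$ around $0$, set
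\[
\CC=\{F=tG\}\subset Q\times\Delta,\qquad \YY=Bl_{\CC}(\P^3\times\Delta).
\]
The surface $\CC$ is smooth: it is a graph where $G\ne0$, and its fibers are smooth where $G=0$. Hence $\YY$ is smooth. Write $C_t$ and $Y_t$ for the fibers. When $C_t$ is smooth, $Y_t=Bl_{C_t}\P^3$.

\begin{lemma}\label{lem:stabilize}
The critical points of $t$ on $\YY$ correspond bijectively to those of $t$ on $\CC$. Let $(x,y)$ be coordinates on $Q$ centered at one of the latter, and put $g=F/G$. Then $\YY$ has coordinates $(x,y,z,w)$ at the corresponding point in which
\[
t=g(x,y)+zw .
\]
\end{lemma}

\begin{proof}
Where $t|_{\CC}$ is a submersion, the pair $(\P^3\times\Delta,\CC)$ is locally a product over $\Delta$, and so is $\YY$. At a critical point, extend $(x,y)$ to coordinates $(x,y,z)$ on $\P^3$ with $Q=\{z=0\}$. Then $\CC=\{z=t-g(x,y)=0\}$, and the blow-up has two charts. In the chart $z=(t-g)w'$, the function $t$ is a coordinate. The other chart is $t-g=zw$.
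\end{proof}

Lift $F-tG$ linearly to cubic forms $s_t$ on $\P^3$. Then $\YY$ is the closure in $\Delta\times\P^3\times\P^4$ of the graph of $[qX_0:\dots:qX_3:s_t]$. If $H$ is the hyperplane class and $E$ the exceptional divisor, then $\mathcal O(1,1)$ restricts to $H+(3H-E)=-K_{Y_t}$ on a smooth fiber. We give $\YY$ the restriction of the product K\"ahler form, so that the smooth fibers have K\"ahler class $c_1$.

\subsection{Proof of Proposition \ref{prop:A5}}
As in \cite{RB}, take the $(3,3)$-form given in affine coordinates by
\[
F=x(x+y^3).
\]
Its zero set is the union of three smooth rational curves: the disjoint lines $x=0$ and $x=\infty$, and $R=\{x=-y^3\}$. The singular points are $p'=(0,0)$ and $p''=(\infty,\infty)$. The involution $(x,y)\mapsto(1/x,1/y)$ preserves $F$ and exchanges them. Since $F=(x+y^3/2)^2-y^6/4$, the germ of $F/G$ at either point is equivalent to $x^2+y^6$.

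For small $t\ne0$, the surface $C_t$ is thus the union of two Milnor fibers, two discs coming from the lines, and an annulus coming from $R$. Let $\gamma$ be the core of the annulus. Each Milnor fiber has genus $2$. One of its boundary circles bounds a disc, and the other is isotopic to $\gamma$. By (S2), the local monodromies $h'$ and $h''$ satisfy
\begin{equation}\label{eq:sixth}
(h')^6=T_\gamma=(h'')^6\quad\text{in }\Mod(C_t).
\end{equation}

In the two charts of Lemma~\ref{lem:stabilize}, choose small disjoint closed balls $B',B''\subset\YY$ around the critical points. The horizontal lift of a unit vector of $\Delta$ has length $1/|\nabla t|$. This is bounded on the outer half of each ball, uniformly under small perturbations of $F$. So there is $\delta>0$ such that, for all these perturbations, parallel transport along a path of length at most $2\delta$ cannot carry a point from the inner half of a ball to its boundary.

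Now replace $F$ by a general form very close to it. The pencil becomes a Lefschetz pencil, so each singular member has exactly one node. Each of $p',p''$ splits into five nondegenerate critical points. We may assume that the corresponding critical points on $\YY$ lie in the inner halves of $B'$ and $B''$, and that the ten critical values satisfy $|t|<\delta/2$. Choose a general $t_0$ with $|t_0|=\delta$, and join it to the critical values by straight segments. By the last sentence of Proposition~\ref{prop:rho}, we may take $C$ and $Y$ to be the fibers over $t_0$.

Each segment has a vanishing cycle $c$ in $C$ and a vanishing cycle $V$ in $Y$. By (S3) and Proposition~\ref{prop:rho}(1), $\rho(T_c)=[\tau_V]$. If a $(3,3)$-curve splits into two parts, their intersection number is at least $3$. A $(3,3)$-curve with just one node is therefore irreducible, and $c$ is nonseparating. Thus $(c,V)$ is a matched pair.

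Call the five pairs coming from $p'$ $(c_i',V_i')$, and the other five $(c_i'',V_i'')$. Order them as in (S1), so that $T_{c_1'}\cdots T_{c_5'}=h'$ and $T_{c_1''}\cdots T_{c_5''}=h''$. The required relation is then \eqref{eq:sixth}. Finally, the segments have length at most $2\delta$, so $V_i'\subset B'$ and $V_j''\subset B''$. \qed

\begin{remark}
By Lemma~\ref{lem:stabilize}, the $V_i'$ and the $V_i''$ are distinguished bases of vanishing cycles for the two $A_5$-points of the singular 3-fold. Other distinguished bases, such as the usual $A_5$-chains, are obtained by Hurwitz moves. These do not change the two products of twists, so Theorem~\ref{thm:main} holds for every such choice.
\end{remark}

\section{Computation (I): the smooth order}\label{sec:smooth}

We realize $T_\gamma$ by a second degeneration, chosen so that the link of the 3-fold singularity is a sphere.

\begin{lemma}\label{lem:collar}
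Let $\lambda$ be a smooth loop in $\Diff^+(S^5)$, equal to the identity near its endpoints, and let $\theta_\lambda(p,r)=(\lambda_r(p),r)$. Then $\theta_\lambda^{56}$ is isotopic to the identity of $S^5\times[0,1]$ relative to the boundary.
\end{lemma}

\begin{proof}
Restriction to a hemisphere gives a fibration
\[
\Diff(D^5,\partial)\longrightarrow\Diff^+(S^5)\longrightarrow\mathrm{Emb}^+(D^5,S^5)\simeq SO(6).
\]
Since $\pi_1SO(6)=\Z/2$, the loop $\lambda^2$ is homotopic to a loop in the fiber. So $\theta_\lambda^2$ is isotopic to a diffeomorphism supported in the ball $D^5\times[0,1]$. By the theorems of Smale and Cerf \cite{Ce}, $\pi_0\Diff(D^6,\partial)$ is the group of homotopy $7$-spheres, which has order $28$ \cite{KM}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Any two curves that cut $C$ into pieces of genus $2$ are related by a mapping class, so their twists are conjugate. By Proposition~\ref{prop:rho}, it suffices to treat one $C$ and one $\gamma$.

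Consider the linear system of $(3,3)$-forms
\[
F=(x-y)^2A(x,y)+a\,x^3y^2+b\,x^3y^3,
\]
where $A$ has bidegree $(1,1)$ and $a,b$ are constants. Its base locus lies in the diagonal, on which $x^3y^3$ vanishes only at the origin. By Bertini's theorem, a general member is smooth away from the origin. Give $u=x-y$ weight $5$ and $y$ weight $2$. Then
\[
F=A(0,0)\,u^2+a\,y^5+(\text{terms of weight}>10).
\]
Form the families of \S\ref{sec:pencils} for this $F$. The function $t$ has a single critical point on $\CC$, equivalent to $u^2+y^5$. By Lemma~\ref{lem:stabilize}, it has a single critical point on $\YY$, equivalent to $u^2+y^5+zw$.

Let $h$ be the monodromy of $\CC$. By (S1) and (S2), $h^{10}=T_\gamma$, where $\gamma$ bounds the genus $2$ Milnor fiber. Hence $\rho(T_\gamma)$ is the tenth power of the monodromy of $\YY$. Apply (S1) and (S2) to $\YY$, with weights $(5,2,5,5)$ and degree $10$. They show that $\rho(T_\gamma)$ is smoothly isotopic to a boundary twist in a collar $S\times[0,1]\subset Y$, where $S$ is the link of $u^2+y^5+zw$.

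The monodromy of this singularity has characteristic polynomial $s^4-s^3+s^2-s+1$, whose value at $1$ is $1$. So $S$ is a homotopy $5$-sphere \cite[Theorems 8.5 and 9.1]{Mi}, and is therefore diffeomorphic to $S^5$ by \cite{KM} and the $h$-cobordism theorem. Lemma~\ref{lem:collar} completes the proof.
\end{proof}

\section{Computation (II): positive words}\label{sec:positive}

Let $M$ be as in Proposition~\ref{prop:positive}. The next lemma is where we use that $n$ is odd.

\begin{lemma}\label{lem:local}
For a Lagrangian sphere $K\subset M$, every element of $HF(K,K)$ is invertible or has square zero.
\end{lemma}

\begin{proof}
By (F2), the even part of $HF(K,K)$ has dimension at most one, so it consists of scalars. Write an element as $a+\xi$, with $a$ scalar and $\xi$ odd. In characteristic $2$, its square is $a^2+\xi^2$. This is even, hence a scalar.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
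Write $\phi=\tau_{U_r}\circ\cdots\circ\tau_{U_1}$, with $r\geq1$ and each $U_j$ among the $V_i$. Put $L_0=L$ and $L_j=\tau_{U_j}(L_{j-1})$. By \eqref{eq:nonzero} and the invariance of $d$, the spheres $V_i$, $W$ and $L_j$ all lie in the same category $\DD$, and
\[
HF(W,L_0)\neq0,\qquad HF(U_1,L_0)\neq0 .
\]

By (F4), there are morphisms $\nu_j:L_{j-1}\to L_j$ with cones $HF(U_j,L_{j-1})\otimes U_j$. Since $W$ is disjoint from $U_j$, the functor $HF(W,-)$ vanishes on these cones. It therefore sends every $\nu_j$ to an isomorphism.

Suppose that $L_r=\phi(L)$ is Hamiltonian isotopic to $L$. Choose an isomorphism $\iota:L_r\to L_0$ in $\DD$, and set
\[
\sigma=\iota\circ\nu_r\circ\cdots\circ\nu_2:\ L_1\to L_0 .
\]
The endomorphisms $\sigma\nu_1$ of $L_0$ and $\nu_1\sigma$ of $L_1$ act invertibly on the nonzero spaces $HF(W,L_0)\cong HF(W,L_1)$. So neither has square zero, and both are invertible by Lemma~\ref{lem:local}. It follows that $\nu_1$ is an isomorphism, and its cone $HF(U_1,L_0)\otimes U_1$ is the zero object.

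But $HF(U_1,L_0)\neq0$. This shows both that $U_1$ is a nonzero object and that the cone contains at least one copy of it, a contradiction.
\end{proof}

\end{document}
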